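# One direction suffices: linear and nonlinear Tauberian theorems for summability in monomials and analytic germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Tauberian theorems for summability in a monomial or an analytic germ assume summability in all but finitely many directions, and they exclude linear relations. We show that for incommensurable germs one compatible direction per series is enough. In particular, a series summable in one arbitrary direction for each of two incommensurable germs converges. For monomials in any number of variables we exclude, under the same hypotheses, every analytic relation.

## 1. Introduction

Let $x=(x_1,\dots,x_d)$. A *germ* means a nonzero $P\in\mathbb C\{x\}$ with $P(0)=0$.

A series $\hat f\in\mathbb C[[x]]$ is *$P$-$k$-summable in the direction $\theta$* [2, 7] if there are a polydisc $\Delta$ about $0$, a number $\beta>\pi/2k$, a holomorphic function $f$ on
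$$\Pi=\{x\in\Delta:\ P(x)\neq0,\ |\arg P(x)-\theta|<\beta\},$$
holomorphic functions $f_N$ on $\Delta$, and constants $C,A$ such that, for all $N\ge 0$,
$$\hat f-f_N\in P^N\mathbb C[[x]],\qquad |f_N|\le CA^NN!^{1/k},\qquad |f-f_N|\le CA^NN!^{1/k}|P|^N\ \text{ on }\Pi. \tag{1}$$
If $\beta>\pi$, the points of $\Pi$ are pairs $(x,\arg P(x))$. For $P=x_1^px_2^q$ this is the monomial summability of [4]. The series is *$P$-$k$-summable* if this holds for all but finitely many $\theta$ modulo $2\pi$.

The *level* of $(P,k)$ is the real divisor $k\operatorname{div}P$. For $P=x^\alpha$ it is the vector $k\alpha$. Two germs $P,Q$ are *commensurable* if $P^a/Q^b$ is a unit for some positive integers $a,b$. For monomials this means that the exponents are proportional.

### Previous results

Ramis proved in one variable that a series summable for two different values of $k$ converges (see [1]). The main theorem of Carrillo and Mozo-Fernández [4] concerns monomials in two variables. Once terms of equal level are grouped, which is necessary because they may cancel, it says:

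> If the $\hat f_j$ are $P_j$-$k_j$-summable with pairwise distinct levels and $\sum\hat f_j$ converges, then every $\hat f_j$ converges.

Carrillo [3] extended this Tauberian theory to monomials in any dimension. Carrillo, Mozo-Fernández and Schäfke [5] extended it to arbitrary germs; theirs is the most general result I know. These theorems are linear, and they assume summability in all but finitely many directions.

### New results

Fix germs $P_j$, numbers $k_j>0$ and series $\hat f_j$, for $1\le j\le n$. Subtracting constants, we assume $\hat f_j(0)=0$. Let $D_j=k_j\operatorname{div}P_j$. Let $\Theta_j\subset\mathbb R$ be the set of directions in which $\hat f_j$ is $P_j$-$k_j$-summable. It is open and $2\pi$-periodic.

An *arc* is a polynomial map $\gamma:\mathbb C\to\mathbb C^d$ with $\gamma(0)=0$. We use two hypotheses.

* **(C)** There is an arc $\gamma$ with $P_j(\gamma(t))=c_jt^{\nu_j}+\cdots$, where $c_j\ne0$ and $\arg c_j\in\Theta_j$ for all $j$.
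* **(D)** The levels are pairwise distinct, and $\Theta_j$ is dense whenever $D_i=\lambda D_j$ for some $i$ and some $\lambda>1$.

Hypothesis (C) asks for one direction per series. For example, it holds if the $P_j$ are monomials and each $\hat f_j$ is summable in the direction $0$. Hypothesis (D) is automatic for pairwise incommensurable germs.

**Theorem A.** Let the $P_j$ be arbitrary germs and assume (C). If $\sum\hat f_j$ converges, then the sum over each commensurability class converges. If (D) also holds, every $\hat f_j$ converges.

If all $\Theta_j$ are dense, (C) holds: take an arc on which no $P_j$ vanishes identically, and replace $t$ by $e^{i\psi}t$ for a suitable $\psi$. So Theorem A contains the statement quoted above, for arbitrary germs. For two germs the directions need not be related at all.

**Corollary.** Let $P,Q$ be incommensurable germs and let $k,l>0$. A series that is $P$-$k$-summable in some direction and $Q$-$l$-summable in some direction converges.

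For instance, the divergent series $\sum(-|i-j|)^{\min(i,j)}x_1^ix_2^j$ of [4, Example 2.1] is $1$-summable in $x_1x_2$ only on a half-circle of directions, so the earlier theorems do not apply to it. By the Corollary, it is summable in no direction for any germ incommensurable with $x_1x_2$.

The $\hat f_j$ are *analytically independent* if no nonzero $F\in\mathbb C\{x,y_1,\dots,y_n\}$ satisfies $F(x,\hat f_1,\dots,\hat f_n)=0$.

**Theorem B.** Suppose that the $P_j$ are monomials, or that they form at most two commensurability classes. Assume (C) and (D). If all $\hat f_j$ diverge, they are analytically independent.

Thus the linear relation of [4] can be replaced by any analytic relation. Proposition 6 gives a more general criterion. Under the classical summability hypothesis we can also allow repeated levels.

**Theorem C.** Let each $\hat f_j$ be $P_j$-$k_j$-summable, with $\hat f_1$ divergent. Suppose that on some arc the orders $\nu_j$ of the $P_j$ are finite and $k_1\nu_1\neq k_j\nu_j$ for all $j\ge2$. (For monomials this just means $D_1\ne D_j$ for $j\ge 2$.) If $F\in\mathbb C\{x,y\}$ and $F(x,\hat f_1,\dots,\hat f_n)=0$, then $F(x,y_1,\hat f_2,\dots,\hat f_n)=0$ identically in $y_1$.

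Theorem A and the Corollary also hold for coefficients in a Banach space $E$, as in [4]. Apply them to $\ell\circ\hat f_j$ for every $\ell\in E'$. Then use that $\sum a_\alpha x^\alpha$ converges if all its images under $E'$ do. This follows from Baire's theorem for the closed sets $\{\ell:|\ell(a_\alpha)|\le m^{|\alpha|+1}\ \forall\alpha\}$.

**Method.** We restrict the series to a family of arcs with parameter $u$ and consider the largest sector to which each sum extends. A Hartogs–Liouville argument shows that the edge of this sector moves rigidly with $u$, at a rate fixed by the germ. A relation forces the nearest edge to be shared by two of the sums. For generic $u$ this is impossible when the rates differ.

## 2. Preliminaries

Sectors lie on the Riemann surface of the logarithm. Let $X$ be a Riemann surface or a point. A *sectorial function* on an open set $W\subset\mathbb R\times X$ is given, near each $(\phi,u)\in W$, by a **bounded** holomorphic function on
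$$\{0<|t|<\varepsilon,\ |\arg t-\phi|<\varepsilon\}\times(\text{a neighbourhood of }u).$$
These local functions must agree on overlaps for small $|t|$. The identity theorem holds on connected $W$. "On a closed set" means on a neighbourhood of it. All estimates are as $t\to0$, with constants locally uniform on $W$.

We call $g$ *$\kappa$-flat* if $g=O(e^{-c|t|^{-\kappa}})$ with $c>0$. We write $g\sim_{1/\kappa}\hat g$ if $|g-\hat g_{<N}|\le CA^NN!^{1/\kappa}|t|^N$ for all $N$, where $\hat g_{<N}$ is the truncation in $t$. We use the following classical facts [1, 8].

* **(F1)** $g\sim_{1/\kappa}0$ if and only if $g$ is $\kappa$-flat. The relation $\sim_{1/\kappa}$ is preserved by substitution into convergent power series.
* **(F2)** (Borel–Ritt.) On an interval of length less than $\pi/\kappa$, every $1/\kappa$-Gevrey series $\hat g$ has a representative $g\sim_{1/\kappa}\hat g$. This also holds with holomorphic parameters.
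* **(F3)** (Watson.) A $\kappa$-flat function on a closed interval of length $\pi/\kappa$ is zero.
* **(F4)** (Relative Watson lemma [8, Prop. 2.1].) Let $\kappa'>\kappa$. Cover a closed interval $I$ of length $\pi/\kappa$ by open intervals, each carrying a $\kappa$-flat function. If the differences on overlaps are $\kappa'$-flat, then the functions are $\kappa'$-flat at the points of $I$.

The restriction $\kappa>1/2$ in [8] is removed by the substitution $t\mapsto t^m$.

The first lemma is a parameter version of a result of Fruchard and Zhang [6].

**Lemma 1.** Let $g$ be sectorial on $J\times X$, and let $J_0\subset J$ be nonempty open intervals. If $g\sim_{1/\kappa}\hat g$ on $J_0\times X$, the same holds on $J\times X$. If moreover $J$ is unbounded, then $\hat g(\cdot,u)$ converges for each $u$.

*Proof.* Suppose first that $\hat g=0$. Let $J'\Subset J$ be an interval meeting $J_0$. For small $\rho$, the functions $z\mapsto g(\rho e^z,u)$ are uniformly bounded on the rectangle $|\operatorname{Re}z|<1$, $\operatorname{Im}z\in J'$. They are $O(e^{-c\rho^{-\kappa}})$ on a fixed small disc in it. The two-constants theorem gives the same bound, with smaller $c$, on each compact subset, locally uniformly in $u$.

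In general, subtract a representative from (F2) on a short interval meeting $J_0$, apply the first case, and repeat along $J$.

If $J$ is unbounded, then $g(te^{2\pi i},u)-g(t,u)$ is $\kappa$-flat on an unbounded interval, so it vanishes. Hence $g(\cdot,u)$ is single-valued and bounded, and therefore holomorphic at $0$. ∎

The next lemma is standard in multisummability theory.

**Lemma 2.** Let $\hat g_j\in t\mathbb C[[t]]$, and let $g_j\sim_{1/\kappa_j}\hat g_j$ on closed intervals $I_j$ of length $\pi/\kappa_j$. Assume $I_j\subset I_i$ whenever $\kappa_j\ge\kappa_i$. If $F$ is convergent and $F(t,\hat g_1,\dots,\hat g_n)=0$, then $F(t,g_1,\dots,g_n)=0$ on $\bigcap I_j$.

*Proof.* Let $\lambda_1<\dots<\lambda_r$ be the distinct $\kappa_j$, with intervals $J_1\supset\dots\supset J_r$. Locally on $J_m$, define $H_m$ by substituting into $F$ the function $g_j$ if $\kappa_j\le\lambda_m$, and any local representative $\sim_{1/\kappa_j}\hat g_j$ otherwise. For $m<r$, different choices change $H_m$ by $\lambda_{m+1}$-flat functions.

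By (F1), $H_1$ is $\lambda_1$-flat. If $H_m$ is $\lambda_m$-flat and $m<r$, then it is $\lambda_{m+1}$-flat by (F4). So is $H_{m+1}$, which is a particular choice of $H_m$ on $J_{m+1}$. Finally $H_r=0$ by (F3). ∎

**Lemma 3.** Let $\gamma$ be an arc, $N\ge1$, and $\gamma_v=\gamma+t^Nv$ for $v\in\mathbb C^d$. If $\hat f\ne0$, then $\hat f\circ\gamma_v\ne0$ for $v$ in a dense open set. If $\hat f$ diverges, then $\hat f\circ\gamma_v$ diverges for a dense set of $v$.

*Proof.* Write $\hat f=\sum a_\alpha x^\alpha$ and $\hat f\circ\gamma_v=\sum c_m(v)t^m$. The $c_m$ are polynomials. By Taylor's formula, for any $v_0$ the coefficient of $(v-v_0)^\alpha$ in $c_{N|\alpha|}$ is $a_\alpha$. This proves the first claim.

If $\hat f\circ\gamma_v$ converges for all $v$ in a nonempty open set, Baire's theorem gives $|c_m|\le C^{m+1}$ on some polydisc. Cauchy's inequalities then bound $|a_\alpha|$ geometrically. ∎

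## 3. Rigidity of the maximal sector

The next lemma adapts Hartogs' argument to a parameter space with the Liouville property.

**Lemma 4.** Let $X$ be a connected compact Riemann surface with a nonempty finite set removed. Let $g$ be sectorial on $(a,b)\times X$, with $b<\infty$. If $g$ extends sectorially across one point $(b,u_1)$, then it extends to $(a,b+\varepsilon)\times X$ for some $\varepsilon>0$.

*Proof.* Choose $\varepsilon>0$ with $b-18\varepsilon>a$, and a closed coordinate disc $U$ about $u_1$, such that $g$ extends to $[b-18\varepsilon,b+14\varepsilon]\times U$.

Let $L\subset X$ be compact. We claim that there is a compact $K\supset L\cup U$ such that
$$\|c\|_L\le\|c\|_U^{1/2}\|c\|_K^{1/2}\quad\text{for every $c$ holomorphic near }K. \tag{2}$$
Let $K_r$ be the complement of the open discs of radius $r$ about the punctures. Let $\omega_r$ equal $1$ on $U$, equal $0$ on $\partial K_r$, and be harmonic in between. As $r\to0$, the $\omega_r$ increase to a bounded harmonic function on $X\setminus U$ with boundary value $1$ on $\partial U$. The punctures are removable, so this limit is $1$. Thus $\omega_r\ge1/2$ on $L$ for small $r$, and the two-constants theorem gives (2) with $K=K_r$.

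Put $z_s=-s+i(b-2\varepsilon)$ and expand
$$g(e^{z_s+w},u)=\sum_m c_m(s,u)w^m.$$
By Cauchy's inequalities there are $M,s_0$ such that, for all real $s\ge s_0$,
$$\|c_m(s,\cdot)\|_K\le M\varepsilon^{-m},\qquad \|c_m(s,\cdot)\|_U\le M(16\varepsilon)^{-m}.$$
By (2), $\|c_m(s,\cdot)\|_L\le M(4\varepsilon)^{-m}$. So for $u\in L$ the series converge on $|w|<3\varepsilon$ and are bounded there by $4M$.

For different $s$ they agree on overlaps, because they equal $g$ near the line $\operatorname{Im}z=b-2\varepsilon$. They extend $g$ to $(a,b+\varepsilon)\times\operatorname{int}L$. Since $\varepsilon$ does not depend on $L$, the lemma follows. ∎

## 4. Restriction to pencils of arcs

A *pencil* is a polynomial map $\Gamma:\mathbb C^2\to\mathbb C^d$ with $\Gamma(0,u)=0$ such that, for all $j$,
$$P_j(\Gamma(t,u))=t^{\nu_j}\big(p_j(u)+O(t)\big),\qquad p_j(0)\ne0,\qquad \theta_j:=\arg p_j(0)\in\Theta_j.$$
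The $p_j$ are polynomials. An arc as in (C) is a pencil independent of $u$. Near $u=0$ put
$$\kappa_j=k_j\nu_j,\qquad q_j=(p_j/p_j(0))^{1/\nu_j},\qquad h_j=\arg q_j,$$
with $q_j(0)=1$ and $h_j(0)=0$. Three facts are immediate.

* If $P_i,P_j$ are commensurable, then $q_i=q_j$ and $D_i=(\kappa_i/\kappa_j)D_j$.
* If $q_i\ne q_j$, then $h_i-h_j$ is a nonconstant harmonic function, so its level sets are nowhere dense.
* Replacing $\Gamma$ by $\Gamma+t^Nv$, with $N>\max\nu_j$, does not change $\nu_j$ or $p_j$.

Let $X$ be a connected finite covering of $\{u\in\mathbb C:\prod p_j(u)\ne0\}$ on which all $q_j$ are single-valued. Lemma 4 applies to $X$. We identify a small disc $U_0$ about $0$ with its lift on which $q_j(0)=1$.

Let $f_j$ be the sum of $\hat f_j$ in the direction $\theta_j$. For $u\in X$ define
$$g_j(\tau,u)=f_j\big(\Gamma(\tau/q_j(u),u)\big),\qquad \hat g_j(\tau,u)=\hat f_j\big(\Gamma(\tau/q_j(u),u)\big).$$
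This substitution turns $P_j$ into $p_j(0)\tau^{\nu_j}(1+O(\tau))$, whose leading term does not depend on $u$. Hence $g_j$ is sectorial on $[-\pi/2\kappa_j,\pi/2\kappa_j]\times X$.

Moreover $g_j\sim_{1/\kappa_j}\hat g_j$ there. Indeed, for $u$ in a compact set, the $N$th approximant in (1) becomes holomorphic on a fixed disc in $\tau$. It is bounded by $CA^NN!^{1/k_j}$ and congruent to $\hat g_j$ modulo $\tau^{\nu_jN}$. Take $N=\lceil M/\nu_j\rceil$. Then (1), Cauchy's inequalities and Stirling's formula give
$$|g_j-(\hat g_j)_{<M}|\le C_1A_1^NN!^{1/k_j}|\tau|^M\le C_2A_2^MM!^{1/\kappa_j}|\tau|^M.$$
In the same way, whenever $\theta_j+\nu_j\psi\in\Theta_j$, we obtain
$$g_j^\psi\sim_{1/\kappa_j}\hat g_j\quad\text{on }[\psi-\pi/2\kappa_j,\ \psi+\pi/2\kappa_j]\times X. \tag{3}$$

Let $B$ be a nonempty set of indices with the same $q_j$, and write $h_B$ for their common $h_j$. Put $g_B=\sum_{j\in B}g_j$ and $\hat f_B=\sum_{j\in B}\hat f_j$. Let $b_B\in(0,\infty]$ be the supremum of those $b$ for which $g_B$ extends sectorially to $[0,b)\times X$. Write $b_j=b_{\{j\}}$, so that $b_j>\pi/2\kappa_j$. By Lemma 1, the extensions keep their Gevrey expansions. Lemmas 1 and 4 give:

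* **(P1)** If $b_B=\infty$, then $\hat f_B(\Gamma(t,0))$ converges.
* **(P2)** If $b_B<\infty$, then $g_B$ extends across no point $(b_B,u)$.

For $u\in U_0$ we return to the common variable $t$ and set $G_j(t,u)=g_j(tq_j(u),u)$. Define $G_B$ likewise. It is sectorial for
$$0\le\arg t<b_B-h_B(u).$$
After shrinking $U_0$, we have $G_j\sim_{1/\kappa_j}\hat f_j\circ\Gamma$ on $[-\pi/2\kappa_j,\pi/2\kappa_j]\times U_0$. Lemma 2, applied for each $u$, gives:

* **(P3)** If $F$ is convergent and $F(x,\hat f_1,\dots,\hat f_n)=0$, then $F(\Gamma,G_1,\dots,G_n)=0$ on $\{0\}\times U_0$.

This identity persists under analytic continuation.

**Proposition 5.** Given a pencil, partition the indices into blocks according to the function $q_j$. If $\sum\hat f_j$ converges, then $\hat f_B$ converges for every block $B$.

*Proof.* Put $f_0=\sum\hat f_j$, and suppose some $b_B$ is finite. Choose $u_1\in U_0$ such that the finite numbers $b_B-h_B(u_1)$ are pairwise distinct. Let the least of them be $\phi$, attained by the block $B$. By (P3) and continuation,
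$$G_B=f_0\circ\Gamma-\sum_{B'\ne B}G_{B'}.$$
The right side extends across $(\phi,u_1)$, contradicting (P2).

So all $b_B$ are infinite, and $\hat f_B(\Gamma(t,0))$ converges by (P1). The same holds for every pencil $\Gamma+t^Nv$ with a fixed $N>\max\nu_j$. Lemma 3 shows that $\hat f_B$ converges. ∎

**Proposition 6.** Suppose there is a pencil such that

1. the pairs $(q_j,\kappa_j)$ are pairwise distinct;
2. $\Theta_j$ is dense whenever $q_i=q_j$ and $\kappa_i>\kappa_j$ for some $i$.

If all $\hat f_j$ diverge, they are analytically independent.

*Proof.* **Step 1: nondegenerate relations.** Suppose they are dependent. The hypotheses pass to subfamilies, so we may assume every proper subfamily is independent. Let $F\neq0$ be a relation and fix $j$.

If $\partial_{y_j}^mF(x,\hat f)=0$ for all $m$, Taylor's formula shows that $F$ vanishes after substituting $\hat f_i$ for $y_i$ for all $i\ne j$. Each coefficient of $F$ with respect to $y_j$ is then a relation among the other series. This forces $F=0$, which is false. So some derivative $F_j=\partial_{y_j}^mF$ satisfies
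$$F_j(x,\hat f)=0,\qquad \hat E_j:=\partial_{y_j}F_j(x,\hat f)\ne0.$$

By Lemma 3, after replacing $\Gamma$ by a suitable $\Gamma+t^Nv$, we may assume that all $\hat E_j\circ\Gamma$ are nonzero and that $\hat f_1(\Gamma(t,0))$ diverges. Then $b_1<\infty$ by (P1).

**Step 2: the nearest edge.** Choose $u_1\in U_0$ such that:

* the leading coefficient in $t$ of each $\hat E_j\circ\Gamma$ is nonzero at $u_1$;
* $b_i-h_i(u_1)\ne b_j-h_j(u_1)$ whenever $q_i\ne q_j$ and $b_i,b_j<\infty$.

Let $B$ be the set of indices minimizing $b_i-h_i(u_1)$. They have the same $q_i=q$ and the same finite $b_i=b$. By hypothesis 1, their $\kappa_i$ are distinct. Let $j\in B$ have the least value $\kappa=\kappa_j$. If $B\neq\{j\}$, let $\kappa'>\kappa$ be the next value.

We work in the variable $\tau=tq(u)$. Choose a small $\delta<\pi/2\kappa$ and a small disc $U$ about $u_1$, and put
$$V=(b-\delta,b+\delta)\times U,\qquad V^-=(b-\delta,b)\times U.$$
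The $G_i$ with $i\notin B$ are defined on $V$. All the $G_i$ are defined on $V^-$, and $F_j(\Gamma,G_1,\dots,G_n)=0$ there.

Define $H(\tau,u,y)$ over $V$ by making the following substitutions in $F_j$:

* $x=\Gamma(\tau/q(u),u)$ and $y_j=y$;
* $y_i=G_i(\tau/q(u),u)$ for $i\notin B$;
* for $i\in B\setminus\{j\}$, $y_i$ is a representative $\sim_{1/\kappa_i}\hat g_i$ on $V$, given by (F2).

On $V^-$, the function $H(\tau,u,g_j)$ is zero if $B=\{j\}$, and is $\kappa'$-flat otherwise.

**Step 3: solving $H=0$ across the edge.** Write $\hat E_j(\Gamma(\tau/q,u))=e(u)\tau^\mu+\cdots$, where $e$ has no zero on $U$. Put $T=(\hat g_j)_{<2\mu+2}$. The asymptotic expansions on $V$ give
$$H(\tau,u,T)=O(\tau^{2\mu+2}),\qquad \partial_yH(\tau,u,T)=e(u)\tau^\mu+O(\tau^{\mu+1}).$$
Since $\partial_y^2H$ is bounded, uniformly for $|w|\le2$ we have
$$\Phi(\tau,u,w):=\tau^{-2\mu-1}H(\tau,u,T+\tau^{\mu+1}w)=e(u)w+O(\tau).$$
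By Rouché's theorem, $\Phi$ has exactly one zero $\tilde w(\tau,u)$ in $|w|<1$ for small $\tau$. It is simple, hence holomorphic in $(\tau,u)$. So $\tilde g=T+\tau^{\mu+1}\tilde w$ is sectorial on $V$.

For $|w|\le1$ we have $\partial_w\Phi=e(u)+O(\tau)$, and therefore $|\Phi|\ge\frac12|e(u)|\,|w-\tilde w|$. Taking $w=\tau^{-\mu-1}(g_j-T)=O(\tau)$ gives
$$|g_j-\tilde g|\le 2|e(u)|^{-1}|\tau|^{-\mu}\,|H(\tau,u,g_j)|\quad\text{on }V^-. \tag{4}$$
If $B=\{j\}$, then $\tilde g$ extends $g_j$ across $(b,u_1)$, contradicting (P2).

**Step 4: several levels at the same edge.** Now let $B\ne\{j\}$. By (4), $g_j-\tilde g$ is $\kappa'$-flat on $V^-$. By hypothesis 2, $\Theta_j$ is dense. So (3) provides a function $g_j^\psi$ on $I\times X$, where
$$I=[b+\eta-\pi/\kappa,\ b+\eta],\qquad 0<\eta<\min(\delta,\ \pi/\kappa-\pi/\kappa').$$
Since $b>\pi/2\kappa$, the function $g_j$ is defined on $I^-=I\cap(-\infty,b)$.

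Fix $u\in U$. The function $g_j-g_j^\psi$ is $\kappa$-flat on $I^-$. Hence $\tilde g-g_j^\psi$ is $\kappa$-flat on $(b-\delta,b)$, and by Lemma 1 on $(b-\delta,b+\eta]$. The domains of these two functions cover $I$, and their difference is $\kappa'$-flat.

By (F4), $g_j-g_j^\psi$ is $\kappa'$-flat on $I^-$. This interval is longer than $\pi/\kappa'$, so $g_j=g_j^\psi$ on it by (F3). This holds for every $u\in U$. Thus $g_j^\psi$ extends $g_j$ across $(b,u_1)$, again contradicting (P2). ∎

## 5. Existence of a separating pencil

For general germs we need a pencil that distinguishes some of them while respecting the prescribed directions. In the next lemma the $\Theta_j$ may be any open $2\pi$-periodic sets.

**Lemma 7.** If (C) holds and the $P_j$ are not all commensurable, there is a pencil whose $q_j$ are not all equal.

*Proof.* Let $\gamma_0,c_j,\nu_j$ be as in (C), and put $n_j=\nu_j/\gcd(\nu_1,\dots,\nu_n)$.

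**A second arc.** Say $P_1,P_2$ are incommensurable. Write $P_1^{n_2}/P_2^{n_1}=R_1/R_2$ with $R_1,R_2$ coprime in $\mathbb C\{x\}$. They are not both units; say $R_1(0)=0$. By the Nullstellensatz and curve selection, there is an analytic curve $\gamma$ through $0$, possibly constant, with $R_1\circ\gamma=0$ and $R_2\circ\gamma\neq0$.

Truncate $\gamma$ at an order $N>\operatorname{ord}(R_2\circ\gamma)$ and add a generic $t^Nv$ (Lemma 3). We obtain an arc $\gamma_1$ on which the orders of the $P_j$ are finite and not proportional to $(n_j)$.

**Newton polygons.** Put
$$\Lambda(t,s)=(1-s)\gamma_0(t)+s\gamma_1(t),\qquad Q_j=P_j\circ\Lambda\in t\,\mathbb C[s][[t]].$$
Fix $\sigma\in\{0,1\}$. For rational $\lambda\ge0$ write
$$Q_j(t,\sigma+t^\lambda u)=t^{v_j(\lambda)}p_{j,\lambda}(u)+\text{higher powers of }t.$$
Here $v_j(\lambda)>0$ is the minimum of $a+\lambda m$ over the monomials $t^a(s-\sigma)^m$ of $Q_j$. Only the finitely many monomials with $a\le\operatorname{ord}Q_j(t,\sigma)$ matter.

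So finitely many rational points cut $(0,\infty)$ into open intervals on each of which every $p_{j,\lambda}$ is a fixed monomial, whose degree is the slope of $v_j$. This monomial is the lowest term of $p_{j,\lambda}$ at the left endpoint, and the highest term at the right endpoint. For large $\lambda$, $v_j(\lambda)$ and $p_{j,\lambda}$ are the order and the leading coefficient of $P_j\circ\gamma_\sigma$.

Call $\lambda$ *balanced* if, for some number $\rho$ and some rational function $r(u)$,
$$v_j(\lambda)=\rho n_j\quad\text{and}\quad p_{j,\lambda}=c_jr^{n_j}\qquad\text{for all }j.$$
If an endpoint is balanced, then so is every point of the adjacent intervals: take the lowest or the highest term of $r$.

**The converse.** Assume the lemma is false. We show that if one of the intervals contains a balanced point, then each finite endpoint $\lambda$ of it is balanced.

At the balanced point, $r$ is a monomial $r_0u^m$, so the slopes on the interval are $mn_j$. Therefore $v_j(\lambda)=\rho n_j$ for some rational $\rho>0$. Also
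$$p_{j,\lambda}(u)/(r_0u^m)^{n_j}\longrightarrow c_j \tag{5}$$
as $u\to0$ for a left endpoint, or as $u\to\infty$ for a right endpoint.

Choose $u_0\neq 0$ at which these quotients are nonzero and have arguments in $\Theta_j$. Choose an integer $M\ge1$ with $M\lambda,M\rho\in\mathbb Z$, and $\zeta$ with $\zeta^{M\rho}r_0u_0^m=1$. Then
$$\Gamma(t,u)=\Lambda\big((\zeta t)^M,\ \sigma+(\zeta t)^{M\lambda}(u_0+u)\big)$$
is a pencil. Its orders are $M\rho n_j$, and its leading coefficients are $p_{j,\lambda}(u_0+u)/(r_0u_0^m)^{n_j}$.

By assumption its $q_j$ coincide, so $p_{j,\lambda}'/(n_jp_{j,\lambda})$ is independent of $j$. Choose integers $e_j$ with $\sum e_jn_j=1$ and put $\tilde r=\prod(p_{j,\lambda}/c_j)^{e_j}$. Each $p_{j,\lambda}/\tilde r^{\,n_j}$ has zero logarithmic derivative, so it is constant. By (5) the constant is $c_j$. Thus $\lambda$ is balanced.

**Conclusion.** For $\sigma=0$, large $\lambda$ are balanced, with $r=1$. Hence $\lambda=0$ is balanced. At $\lambda=0$ the cases $\sigma=0$ and $\sigma=1$ differ only by a translation of $u$. So for $\sigma=1$ the value $\lambda=0$ is balanced, and hence so are large $\lambda$. The orders on $\gamma_1$ are then proportional to $(n_j)$, a contradiction. ∎

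## 6. Proofs of the main results

**Proof of Theorem A.** We prove the first assertion by induction on the number of commensurability classes. For one class there is nothing to prove. Otherwise, Lemma 7 and Proposition 5 split the indices into at least two blocks. Each block is a union of classes and has convergent sum. Each block satisfies (C), so the induction hypothesis applies to it.

Now assume (D) and fix a class. If it had divergent members, their sum would converge. But they satisfy the hypotheses of Proposition 6 for the constant pencil given by (C), so they are analytically independent. This is a contradiction. ∎

**Proof of the Corollary.** Let $P_1=P$ and $P_2=Q$, and let $\vartheta_1,\vartheta_2$ be the given directions. Apply Lemma 7 with both direction sets equal to $\mathbb R$. It gives $\Gamma$ with $q_1\ne q_2$. With $n_j=\nu_j/\gcd(\nu_1,\nu_2)$, the rational function $p_1^{n_2}/p_2^{n_1}$ is therefore nonconstant.

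Choose $u$ with $p_1(u)p_2(u)\ne0$ at which this function has argument $n_2\vartheta_1-n_1\vartheta_2$ modulo $2\pi$. Since $n_1,n_2$ are coprime, there is a real $\psi$ with
$$\arg p_j(u)+\nu_j\psi\equiv\vartheta_j \pmod{2\pi},\qquad j=1,2.$$
The arc $\Gamma(e^{i\psi}t,u)$ satisfies (C). Apply Theorem A to $\hat f+(-\hat f)=0$. ∎

**Proof of Theorem B.** It suffices to find a pencil in which $q_i=q_j$ only when $P_i,P_j$ are commensurable. Then (D) gives the hypotheses of Proposition 6.

For one class, take the constant pencil. For two classes, use Lemma 7. For monomials $P_j=x^{\alpha_j}$, let $\gamma=(\gamma_1,\dots,\gamma_d)$ be the arc in (C) and put
$$\Gamma(t,u)=\big((1+u)^{m_1}\gamma_1(t),\dots,(1+u)^{m_d}\gamma_d(t)\big).$$
Then $q_j=(1+u)^{m\cdot\alpha_j/\nu_j}$. Choose $m\in\mathbb N^d$ orthogonal to none of the nonzero vectors $\alpha_i/\nu_i-\alpha_j/\nu_j$. ∎

**Proof of Theorem C.** We use a Stokes jump to prove transcendence, an idea of Rolin, Sanz and Schäfke [9]. Suppose the conclusion fails. Replacing $F$ by a $y_1$-derivative, we may assume $F(x,\hat f)=0$ and $\hat E=\partial_{y_1}F(x,\hat f)\ne0$. By Lemma 3 we may perturb the arc $\gamma$, keeping the $\nu_j$, so that $\hat E\circ\gamma\neq0$ and $\hat f_1\circ\gamma$ diverges.

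As in (3), each $\hat f_j\circ\gamma$ has a $\kappa_j$-sum $g_j^\psi$ for all $\psi$ outside a locally finite set. Between consecutive exceptional directions these sums glue, by (F3). The sums of $\hat f_1\circ\gamma$ cannot glue along all of $\mathbb R$, by Lemma 1. So for some $\phi$ and all small $\varepsilon>0$, the functions $g^\pm=g_1^{\phi\pm\varepsilon}$ differ near $\phi$.

Put $g_*=(g_j^{\phi+\varepsilon})_{j\ge2}$. Since $\kappa_1\ne\kappa_j$ for $j\geq 2$, the intervals in Lemma 2 are nested for both signs when $\varepsilon$ is small. Hence $F(\gamma,g^\pm,g_*)=0$ near $\phi$. Subtracting and cancelling $g^+-g^-$ gives
$$\int_0^1\partial_{y_1}F\big(\gamma,\ g^-+s(g^+-g^-),\ g_*\big)\,ds=0.$$
The left side has the nonzero asymptotic expansion $\hat E\circ\gamma$, a contradiction. ∎

## 7. On the hypotheses

Let $\hat e(t)=\sum(-1)^mm!\,t^m$ be Euler's series. Its Borel sum has $\hat e$ as a $1$-Gevrey expansion on $|\arg t|<3\pi/2$.

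**Density in (D) cannot be dropped.** The divergent series $\hat e(x_1x_2)$ is both $1$-summable and $\frac23$-summable in $x_1x_2$ in the direction $0$. The same example shows that the Corollary needs incommensurability. In particular, the Corollary has no analogue in one variable.

**Compatibility cannot be dropped from Theorem A.** For $|x_2|<1/2$, the Borel transform of $\hat e(x_1x_2)$ in $x_1$ is
$$\frac1{1+\xi x_2}=\frac1{2\pi i}\int_{|\zeta|=1}\frac{d\zeta}{(1+\zeta x_2)(\zeta-\xi)}.$$
Split the circle into its left and right halves. The two integrals are holomorphic and bounded near $\xi=0$, and on sectors about $\mathbb R_+$ and $\mathbb R_-$ respectively. So $\hat e(x_1x_2)$ is a sum of two series that are $x_1$-$1$-summable, in the directions $0$ and $\pi$ respectively. The first assertion of Theorem A therefore fails if (C) is weakened to "every $\Theta_j$ is nonempty".

Two questions are not settled here. One is whether (C) is needed for three or more pairwise incommensurable germs. The other is whether Theorem B holds for arbitrary germs when no pencil satisfies the hypotheses of Proposition 6.
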